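\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MTA}{Theorem A}
\newtheorem*{MTB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Forward complete open Finsler manifolds of positive flag curvature
which are not contractible
\footnote{Mathematics Subject Classification (2020): 53C60, 53C20, 53C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a forward complete Finsler metric of positive flag curvature on
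the total space of every non-trivial oriented plane bundle over the 2-sphere.
Hence the theorem of Gromoll and Meyer, and the soul conjecture of Cheeger and
Gromoll proved by Perelman, do not extend to forward complete Finsler
manifolds. We also show that the corresponding disc bundles carry positively
curved Finsler metrics with strictly convex boundary, arbitrarily close to a
Riemannian metric.
\end{abstract}

\section{Introduction}

A distance which measures travel time is seldom symmetric. For this reason the
global theorems of Finsler geometry are usually stated for \emph{forward
complete} manifolds, on which every geodesic can be continued for all positive
times. The theorems of Hopf--Rinow, Cartan--Hadamard and Bonnet--Myers hold
under this hypothesis (see \cite{BCS}, \cite{S}). This paper is concerned with
the corresponding problem for open manifolds of positive curvature:
\medskip\\
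\emph{Is every forward complete non-compact Finsler manifold of positive flag
curvature diffeomorphic to a Euclidean space?}
\medskip

For Riemannian manifolds the answer is affirmative, by the work of Cohn-Vossen
(\cite{CV}), Gromoll and Meyer (\cite{GM}), and Cheeger and Gromoll
(\cite{CG}). Cheeger and Gromoll conjectured that the same conclusion holds if
the curvature is non-negative everywhere and positive at one point. This is the
soul conjecture, which was proved by Perelman (\cite{P}).

These theorems rest on the convexity of Busemann functions. On a Finsler
manifold, a lower bound of the flag curvature controls the Hessian of a
distance function only with respect to the Riemannian metric defined by its own
gradient. The second derivative along a geodesic in another direction contains
an additional term, the $T$-curvature, and the earlier extensions assume
something about this term. It vanishes on Berwald spaces, which were treated by
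Kell (\cite{Ke}). Kondo, Ohta and Tanaka (\cite{KOT}) obtained finiteness and
diffeomorphism theorems under conditions which include one on the
$T$-curvature. The result closest to our problem is due to Shen and Zhao
(\cite{SZ}). They reached the conclusion of Gromoll and Meyer for forward
complete manifolds on which a weighted flag curvature, involving the
$T$-curvature, is positive. To our knowledge, the problem for the flag
curvature itself has remained open.

We answer it in the negative. For an integer $k\ge1$, let $M_k$ denote the
total space of the oriented plane bundle over $S^2$ with Euler number $k$. Thus
$M_1$ is the complex projective plane with a point removed, and $M_2=TS^2$.

\begin{MTA}
For each $k\geq1$, the open 4-manifold $M_k$ admits a smooth forward complete
Finsler metric whose flag curvature is positive everywhere.
\end{MTA}

Since $M_k$ is homotopy equivalent to $S^2$, the Gromoll--Meyer theorem and the
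soul conjecture both fail for forward complete Finsler manifolds.

A compact connected Riemannian manifold with positive sectional curvature and
non-empty strictly convex boundary is a disc (\cite{CG}). The first half of our
construction shows that this fails already for Finsler metrics near a
Riemannian one. Here the boundary is called \emph{strictly convex} if a
defining function, negative in the interior, has positive second derivative
along each geodesic tangent to the boundary.

\begin{MTB}
The closed disc bundle in $M_k$ admits Finsler metrics with positive flag
curvature and strictly convex boundary which are arbitrarily $C^\infty$-close
to a fixed Riemannian metric.
\end{MTB}

\begin{remark}
The metrics of Theorem A are not reversible, and they are not backward
complete. We do not decide the problem for metrics which are complete in both
directions.
\end{remark}

We start from a non-negatively curved metric on $M_k$ with a cylindrical end,
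of the kind introduced by Cheeger (\cite{C}). Adding an exact 1-form removes
all flags of zero curvature, except for some whose flagpoles are tangent to the
level sets of the distance function from the zero section. We remove these by a
Killing drift, as in Katok's examples (\cite{Ka}), followed by a small contact
transformation. The transformation leaves the geodesic flow unchanged up to
conjugacy, but it increases the least flag curvature to second order (Lemma
\ref{lem4.2}). Finally, we attach an end which is infinitely long outwards and
has finite length inwards.

\bigskip

Let us fix the notation. A \emph{Finsler metric} $F$ on an $n$-manifold $M$ is
a positively 1-homogeneous function on $TM$ which, off the zero section, is
smooth and positive and has a positive definite fibrewise Hessian of $F^2$. Its
dual norm $H$ on $T^*M$ has the same properties, and we call it the
\emph{co-metric}. Equivalently, a Finsler metric is given by a smooth family of
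compact strongly convex hypersurfaces $\{H=1\}\subset T_x^*M$ enclosing the
origin.

The geodesic flow $\varphi_s$ is the Hamiltonian flow of $H$. We regard it as a
flow on $S^*M=(T^*M\setminus0)/\R_+\cong\{H=1\}$. It preserves the contact
distribution $\cC$, which is canonically isomorphic to $T(S^*M)$ modulo the
direction of the flow. Let $\cV\subset\cC$ denote the vertical distribution.
The \emph{Jacobi curve} of $z\in S^*M$ is the curve of subspaces
\[
\cJ(s):=d\varphi_{-s}\bigl(\cV_{\varphi_s(z)}\bigr)\subset\cC_z .
\]
The space $\cC_z$ is identified with the space of normal Jacobi fields along
the geodesic of $z$. In a parallel orthonormal frame these are the solutions of
\begin{equation}\label{eq1-1}
y''+R(s)y=0,\qquad\text{and}\qquad \cJ(s)=\{y\mid y(s)=0\}.
\end{equation}
The flag curvatures with flagpole $\varphi_s(z)$ are the values of the
symmetric matrix $R(s)$ on unit vectors (see \cite{BCS}, \cite{S}). Thus we
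have to make all eigenvalues of $R$ positive.

\section{The curvature of a Jacobi curve}\label{sec2}

The facts in this section are known. For Jacobi curves see \cite{AG} and
\cite{AD}, and for Lemma \ref{lem2.2}(2) see \cite{FM}. We include the short
proofs in the form in which they will be used.

\begin{lemma}\label{lem2.1}
\begin{enumerate}
\item Let $Y_s:\cC_z\to\R^{n-1}$ be a smooth family of linear maps with kernels
$\cJ(s)$. If the functions $s\mapsto Y_s(e)$, $e\in\cC_z$, solve
$Y''+2PY'+QY=0$, then $R$ is conjugate to $Q-P'-P^2$. In particular, the
eigenvalues of $R$ depend only on the parametrized Jacobi curve.
\item Suppose that, in another parameter $t$ with $ds=\rho\,dt$ and $\rho>0$,
the Jacobi curve is described as in \eqref{eq1-1} by $\ddot y+R_0y=0$. Then $R$
is conjugate to
\begin{equation}\label{eq2-1}
\rho^{-2}\bigl(R_0+\mathcal W(\rho)I\bigr),\qquad
\mathcal W(\rho):=\frac{3\dot\rho^2}{4\rho^2}-\frac{\ddot\rho}{2\rho}.
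\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $Y=Uy$ for an invertible matrix $U(s)$. Substitution gives
$P=-U'U^{-1}$ and $Q-P'-P^2=URU^{-1}$. In (2), the function $Y=\rho^{1/2}y$
satisfies $d^2Y/ds^2+\rho^{-2}(R_0+\mathcal W(\rho)I)Y=0$.
\end{proof}

\begin{lemma}\label{lem2.2}
\begin{enumerate}
\item Let $g$ be a Riemannian metric and $u$ a function with $|du|_g<1$. The
least flag curvature of $F=\sqrt g+du$ with flagpole $y$ is
$\rho^{-2}\min_{\Pi\ni y}\mathcal K(y,\Pi)$, where $\Pi$ runs over tangent
planes and
\[
\mathcal K(y,\Pi):=K_g(\Pi)+\frac{3\ddot u^2}{4\rho^2}
-\frac{\dddot u}{2\rho},\qquad\rho=1+\dot u .
\]
The derivatives are taken along the unit speed $g$-geodesic in the direction
$y$.
\item Let $L$ be the momentum of a vector field whose flow preserves a
co-metric $H$, and let $\psi_s$ be the lifted flow. If $|\nu L|<H$ off the zero
section, then $H+\nu L$ is a co-metric with flow $\varphi_s\circ\psi_{\nu s}$
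and with the same Jacobi curves as $H$.
\item Let $\Phi$ be a homogeneous symplectomorphism of $T^*M\setminus0$ such
that $H\circ\Phi$ is a co-metric. Then $d\Phi$ maps its Jacobi curve at
$\Phi^{-1}(z)$ to the curve $d\varphi_{-s}((\Phi_*\cV)_{\varphi_s(z)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the translation by $du$ is a fibre preserving symplectomorphism between
the two unit cosphere bundles. Hence the Jacobi curves agree up to the change
of parameter $ds=\rho\,dt$, and \eqref{eq2-1} applies. In (2), the flow $\psi$
commutes with $\varphi$ and preserves $\cV$. In (3), $\Phi$ conjugates the flow
of $H\circ\Phi$ to that of $H$.
\end{proof}

\section{A Randers metric of non-negative curvature}\label{sec3}

Let $\sigma_1,\sigma_2,\sigma_3$ be the left invariant 1-forms on the unit
quaternions $S^3$ which are dual to $\mathbf i,\mathbf j,\mathbf k$. A covector
on $S^3$ will be written as $\xi=(\xi_1,\xi_2,\xi_3)$ in this coframe. The Hopf
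action is the right multiplication by $e^{\mathbf k\theta}$. Its momentum is
$L=\xi_3$, and it rotates $\xi$ about the third axis with angular speed $2$.
Let $Y:=S^3/\Z_k$ be the quotient by its subgroup of order $k$. The complement
of the zero section in $M_k$ is $(0,\infty)\times Y$, with first coordinate
$r$.

Put $\phi(r):=\exp(-r^2/(r_1^2-r^2))$ for $|r|<r_1$, and $\phi(r):=0$
otherwise. Choose $r_1$ so that $k\int_0^{r_1}\phi=\int_0^1e^{9s^2}ds$, and
define $G$ by
\[
G'=k\phi\,e^{-9G^2},\qquad G(0)=0 .
\]
Then $G$ is smooth and odd, $G'(0)=k$, and $G=1$ on $[r_1,\infty)$. On
$(0,r_1)$ we have
\begin{equation}\label{eq3-1}
-G''=18GG'^2-\frac{\phi'}{\phi}G'\ \geq\ 18GG'^2+\frac{2r}{r_1^2}G' .
\end{equation}
Therefore
\[
g_0:=dr^2+\sigma_1^2+\sigma_2^2+G^2\sigma_3^2
\]
is a smooth metric on $M_k$. For $r\ge r_1$ it is the product of a half-line
and the round space $Y$. Let $e_0=\partial_r,e_1,e_2,e_3$ be the associated
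local orthonormal frame, and put $K_f:=-G''/G$. We call the vectors in the span
of $e_1$ and $e_2$ \emph{horizontal}.

\begin{lemma}\label{lem3.1}
If the plane $\Pi$ has the unit bivector $\sum_{i<j}\pi_{ij}e_i\wedge e_j$,
then
\begin{equation}\label{eq3-2}
K_{g_0}(\Pi)\geq\tfrac14\bigl(K_f\pi_{03}^2+\pi_{12}^2\bigr)
+G^2\bigl(\pi_{13}^2+\pi_{23}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The coordinate planes have the curvatures $K_{01}=K_{02}=0$, $K_{03}=K_f$,
$K_{12}=4-3G^2$ and $K_{13}=K_{23}=G^2$. Up to the symmetries and a common
sign, the only other components of the curvature tensor are $R_{0312}=2G'$ and
$R_{0123}=R_{0231}=-G'$. By the Pl\"ucker relation,
\[
K_{g_0}(\Pi)=K_f\pi_{03}^2+(4-3G^2)\pi_{12}^2\pm6G'\pi_{03}\pi_{12}
+G^2(\pi_{13}^2+\pi_{23}^2).
\]
By \eqref{eq3-1} we have $K_f\ge18G'^2$. Hence the mixed term is at most
$2^{-1/2}(K_f\pi_{03}^2+\pi_{12}^2)$ in absolute value. Since $G\le1$, the
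lemma follows.
\end{proof}

\begin{lemma}\label{lem3.2}
Fix $r_5>r_1$, and let $u=\kappa r^2/2$ with $\kappa>0$ sufficiently small.
Then the function $\mathcal K$ of $\sqrt{g_0}+du$ is non-negative on
$\{r\le r_5\}$. It vanishes only at the following flags $(y,\Pi)$:
\begin{enumerate}
\item $r\geq r_1$, $dr(y)=0$, and $\Pi=\mathrm{span}(y,\partial_r)$;
\item $0<r<r_1$, $y$ is horizontal, and $\Pi=\mathrm{span}(y,\partial_r)$;
\item the limits of the flags in {\rm(2)} as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a unit speed geodesic of $g_0$, both $L$ and $\dot r^2+L^2/G^2$ are
constant. Hence
\[
\ddot u=\kappa\Bigl(\dot r^2+\frac{rG'L^2}{G^3}\Bigr),\qquad
\dddot u=\kappa\,\dot r L^2\Psi'(r),\qquad\Psi:=\frac{rG'-G}{G^3}.
\]
The function $\Psi$ is smooth at $0$, and $K_f(0)>0$. Near $r_1$ we have
$|\Psi'|\le C(G'+|G''|)\le C'K_f$ by \eqref{eq3-1}. Thus
$G^2|\Psi'|\le C\min(K_f,G^2)$ everywhere.

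The $e_3$-component $y_3$ of the unit vector $y\in\Pi$ satisfies $L=Gy_3$ and
$y_3^2\le\pi_{03}^2+\pi_{13}^2+\pi_{23}^2$. So \eqref{eq3-2} gives
$|\dddot u|\le C\kappa K_{g_0}(\Pi)$. For small $\kappa$ we obtain
\[
\mathcal K(y,\Pi)\geq\frac12K_{g_0}(\Pi)+\frac{3\ddot u^2}{4\rho^2}.
\]
This proves the first claim, and together with \eqref{eq3-2} it gives (1) and
(2). At the zero section, $\ddot u=0$ means that $y$ is tangent to the zero
section. Then $\pi_{12}=0$ means that $\Pi$ is spanned by $y$ and a normal
vector, which is (3).
\end{proof}

\section{Key lemmas}\label{sec4}

Fix numbers $r_1<r_2<r_3<r_4$ and a smooth function $\chi(r)$ which has compact
support in $(r_1,r_4)$ and equals $1$ on $[r_2,r_3]$. Let $N$ be a positive
multiple of $k$, and put $\nu:=1/(4N)$. Let $B(\xi)$ be a smooth 0-homogeneous
function on $\R^3\setminus0$, invariant under the rotation by $2\pi/N$ about
the third axis, such that
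\begin{equation}\label{eq4-1}
B(\xi)=\frac1N\,\mathrm{Re}\Bigl(\frac{\xi_1+i\xi_2}{|\xi|\pm\xi_3}\Bigr)^N
\qquad\text{near }\{\xi_3=0\}.
\end{equation}
The sign will be chosen in Lemma \ref{lem4.2}. The function $B$ descends to
$T^*Y\setminus0$, and it is a first integral of the round geodesic flow.

For a covector $p\,dr+\xi$ put
\[
S:=\chi(r)\,p\,B(\xi)\qquad\text{if }|p|\le|\xi| .
\]
We extend $S$ smoothly to $T^*M_k\setminus0$ by multiplying this expression by
a cut-off function of $p/|\xi|$. Let $\Phi_\eps$ be its Hamiltonian flow. It is
homogeneous, and it is the identity outside the support of $\chi$.

Let $H_0$ be the co-metric of $\sqrt{g_0}+\kappa r\,dr$, where $\kappa\ge0$ is
small. In this section we work over $\{r_1\le r\le r_4\}$. For small $\eps$ the
function $(H_0+\nu L)\circ\Phi_\eps$ is a co-metric. Let $e(z,\eps)$ denote its
least flag curvature at $\Phi_\eps^{-1}(z)$, and put
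\[
Z_\kappa:=\{p=\kappa r|\xi|\}\subset S^*M_k .
\]
This is the set of directions with $\dot r=0$. For $\eps=0$ the eigenvalues of
$R$ on $Z_\kappa$ are $0,1,1$. Hence $e$ is a simple eigenvalue near
$Z_\kappa$, and there it depends smoothly on $(z,\eps,\kappa)$.

\begin{lemma}\label{lem4.1}
$\partial_\eps e(z,0)=0$ for all $z$ in a neighborhood of $Z_\kappa$.
\end{lemma}

\begin{proof}
The Jacobi equation of the Riemannian product splits into a scalar equation for
$y_\parallel$ and an equation for $y_\perp\in\R^2$. The vertical direction
which belongs to $y_\parallel$ is tangent to the plane spanned by $dr$ and
$\xi$. By Lemma \ref{lem2.2} and its proof, the Jacobi curves of $H_0+\nu L$
split in the same way, and $e(z,0)$ is the eigenvalue of the scalar part.

The perturbed Jacobi curve is given by $y(s)+\eps T(s)y'(s)+O(\eps^2)=0$, where
$T$ represents, up to sign, the fibrewise Hessian of $S$ on $\cV$. The number
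$\partial_\eps e(z,0)$ is linear in $T$. The $(\parallel,\parallel)$-entry of
$T$ is zero, since $S$ is linear on the plane spanned by $dr$ and $\xi$ near
$z$. The $(\perp,\perp)$-block does not affect the scalar equation. The
substitution $y_\parallel\mapsto-y_\parallel$ preserves the eigenvalues and
changes the sign of the mixed entries, so these do not contribute either.
\end{proof}

\begin{lemma}\label{lem4.2}
Let $\kappa=0$. For a suitable sign in \eqref{eq4-1} there exist $c_1,C_1>0$
such that
\[
\tfrac12\partial_\eps^2e(z,0)\geq\chi(r)^2\,(c_1-C_1\xi_3^2)
\]
for all $z\in Z_0$, normalized by $|\xi|=1$.
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the geodesic flow of the Riemannian product. By Lemma
\ref{lem2.2}, we have to study the curve $d\varphi_{-s}((\Phi^s_\eps)_*\cV)$,
where $\Phi^s_\eps$ is defined like $\Phi_\eps$ with $B$ replaced by
$B_s:=B\circ\psi_{\nu s}$.

The geodesic of $z$ stays in a level set of $r$. Its normal Jacobi fields are
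the pairs $(x,y)\in\R\times\C$ with
\[
x''=0,\qquad y''=-y .
\]
Here $x=\delta r$, $x'=\delta p$, and $y$ is the component in $Y$, written in a
parallel frame. A left invariant normal field along the geodesic rotates with
unit angular speed. We identify $\xi^\perp$ with $\C$ so that such a field has
the form $e^{is}b$. Since $B_s$ is a first integral, its Hamiltonian vector
field $X_{B_s}$ at $\varphi_s(z)$ is
\[
(y,y')=(c,ic),\qquad c=c(s):=e^{is}\,\nabla B_s(\xi).
\]
Consequently $dB_s=\langle c,y'\rangle-\langle ic,y\rangle$.

Along the flow $\Phi^s_\eps$ the functions $\chi p$ and $B_s$ are constant,
$dr/d\eps=\chi B_s$, and the component in $T^*Y$ moves with the velocity
$\chi pX_{B_s}$. Put $a:=\eps\chi(r)$. Linearizing at $p=0$, we see that the
image of a vertical vector has $x=a\,dB_s$, and that its component in $T^*Y$ is
a vertical vector plus $ax'X_{B_s}$. As $dB_s(X_{B_s})=0$, the perturbed Jacobi
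curve is the kernel of
\begin{equation}\label{eq4-2}
\bigl(\,x-a(\langle c,y'\rangle-\langle ic,y\rangle),\ \ y-acx'\,\bigr).
\end{equation}
It depends only on $a$ and $\xi$. Hence
$\frac12\partial^2_\eps e=\chi^2\Gamma(\xi)$ for a smooth function $\Gamma$ on
the unit sphere. By compactness, it suffices to prove that $\Gamma>0$ on the
equator $\xi_3=0$.

Near the equator $B$ is the real part of a conformal function. On the equator,
therefore, $\nabla B_s(\xi)$ is a unit vector which rotates with angular speed
$2N\nu=1/2$. The sense of rotation is the same at all points of the equator,
and it is reversed by changing the sign in \eqref{eq4-1}. We choose the sign so
that $c'=\frac i2c$.

Write $y=cw$ and $y'+iy=cn$, with $n=n_1+in_2$. Then
\[
n'=\tfrac i2n,\qquad w'=n-\tfrac{3i}2w .
\]
The kernel of \eqref{eq4-2} is given by $X=W=0$, where $X:=x-an_1$ and
$W=W_1+iW_2:=w-ax'$. We have
\[
X'=x'+\tfrac a2n_2,\qquad W_1'=n_1+\tfrac32W_2,\qquad
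W_2'=n_2-\tfrac32W_1-\tfrac32ax' .
\]
Put $d:=(1+\frac34a^2)^{-1}$. Differentiating again and eliminating $x'$ and
$n$, we get
\begin{align*}
X''&=\tfrac a4\bigl(W_1'-\tfrac32W_2\bigr),\\
W_1''&=\tfrac32W_2'-\tfrac d2\bigl(W_2'+\tfrac32W_1+\tfrac32aX'\bigr),\\
W_2''&=-W_1'-\tfrac34W_2 .
\end{align*}
In the notation of Lemma \ref{lem2.1},
\[
P=\begin{pmatrix}0&-\frac a8&0\\ \frac{3ad}8&0&\frac{d-3}4\\
0&\frac12&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0&\frac{3a}8\\0&\frac{3d}4&0\\0&0&\frac34\end{pmatrix}.
\]
Therefore, up to factors $1+O(a^2)$ in the entries,
\[
Q-P^2=\begin{pmatrix}\frac{3a^2}{64}&0&\frac{5a}{16}\\0&1&0\\
-\frac{3a}{16}&0&1\end{pmatrix}.
\]
Its least eigenvalue is $(\frac3{64}+\frac{15}{256})a^2+O(a^4)$. Thus
$\Gamma=27/256$ on the equator.
\end{proof}

\section{The proof of Theorem B}\label{sec5}

Let $A\geq1$ be a large absolute constant, which will be specified in Section
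\ref{sec6}. Put
\[
r_*:=r_4+1,\qquad r_5:=r_*+12/A,\qquad x:=A(r-r_*).
\]
Choose a smooth function $f(r)$ which vanishes near $0$ and on $[r_4,\infty)$,
and which satisfies $f''=2C_1\chi^2$ on $[r_1,\infty)$. Choose a smooth even
function $v(r)$ such that
\begin{equation}\label{eq5-1}
\begin{gathered}
v''>0\ \text{ on }[0,r_2]\cup[r_3,\infty),\qquad
v''\geq-c_1\ \text{ on }[r_2,r_3],\\
v=c_2e^{-2x}\ \text{ on }[r_3,\infty)\ \text{ for some }c_2>0 .
\end{gathered}
\end{equation}
For this, take any function with the first and the last property and multiply
it by a small positive number. Define
\[
g_t:=(1-tv)g_0-tfG^2\sigma_3^2,\qquad F_t:=\sqrt{g_t}+\kappa r\,dr
\]
on $\{r\le r_5\}$, and let $H_t$ be the co-metric of $F_t$. These metrics are
invariant under the Hopf action.

\begin{proposition}\label{prop5.1}
If $\kappa>0$ is sufficiently small, and then $\eps>0$ is sufficiently small,
the co-metric $(H_{\eps^2}+\nu L)\circ\Phi_\eps$ has positive flag curvature on
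$\{r\le r_5\}$.
\end{proposition}

\begin{proof}
We use the following observation twice. Let $a_\eps$ be a continuous family of
functions on a compact space, with $a_0\ge0$. Suppose that
$a_\eps=a_0+\eps^2a_2+O(\eps^3)$ near the zero set of $a_0$, where $a_2$ is
continuous and positive on this set. Then $a_\eps>0$ for small $\eps>0$.

Suppose first that $r\le r_1$ or $r_4\le r\le r_5$. Here $\Phi_\eps$ is the
identity, and by Lemma \ref{lem2.2} it suffices to consider the function
$\mathcal K_t$ of $F_t$. Let $(y,\Pi)$ be one of the flags in Lemma
\ref{lem3.2}, with $y$ of unit length. Along the $g_t$-geodesic in the
direction $y$, the function $r$ solves an autonomous reversible second order
equation with $\dot r(0)=0$. It is therefore even, and $\dddot u(0)=0$.
Moreover $\ddot u(0)=O(t)$. Only the sectional curvature contributes to the
first variation, and we obtain
\begin{equation}\label{eq5-2}
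\partial_t\mathcal K_t(y,\Pi)\big|_{t=0}=\tfrac12\bigl(v''+f''y_3^2\bigr).
\end{equation}
At the zero section this holds by continuity. In the present region
$f''y_3^2=0$ at all these flags, so \eqref{eq5-2} is positive and the
observation applies with $t=\eps^2$.

Suppose next that $r_1\le r\le r_4$. Let $e(z,t,\eps)$ be the least flag
curvature of $(H_t+\nu L)\circ\Phi_\eps$ at $\Phi_\eps^{-1}(z)$. It is smooth
near $Z_\kappa$, and Lemma \ref{lem4.1} gives there
\[
e(z,\eps^2,\eps)=e(z,0,0)+\eps^2a_2(z)+O(\eps^3),\qquad
a_2:=\bigl(\partial_te+\tfrac12\partial_\eps^2e\bigr)\big|_{t=\eps=0}.
\]
For $\kappa=0$, the value of $\partial_te$ on $Z_0$ is the right hand side of
\eqref{eq5-2}, with $y_3=\xi_3$. By Lemma \ref{lem4.2} and \eqref{eq5-1},
\[
a_2\geq\tfrac12v''+c_1\chi^2>0\qquad\text{on }Z_0 .
\]
By continuity, $a_2>0$ on $Z_\kappa$ for all small $\kappa>0$. Fix such a
$\kappa$. By Lemma \ref{lem3.2}, the function $e(\cdot,0,0)$ is non-negative
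and vanishes only on $Z_\kappa$. The observation applies again.
\end{proof}

For $r\ge r_4$ and $t=\eps^2$ we have
\begin{equation}\label{eq5-3}
g_t=(1-V)(dr^2+g_Y),\qquad V:=\delta^2e^{-2x},\qquad\delta:=\eps\sqrt{c_2}.
\end{equation}
A unit speed geodesic of this metric satisfies, for a constant $\ell\in[0,1]$,
\begin{equation}\label{eq5-4}
\dot r^2=E(r):=\frac{1-V-\ell^2}{(1-V)^2},\qquad\ddot r=\tfrac12E'(r).
\end{equation}

\begin{proof}[Proof of Theorem B]
Restrict the metric of Proposition \ref{prop5.1} to $\{r\le r_*\}$. By
\eqref{eq5-4}, we have $\ddot r>0$ whenever $r=r_*$ and $\dot r=0$. The exact
form only changes the parameter of a geodesic, and the Killing drift does not
change $r$. Hence the boundary is strictly convex. The metric is as close to
$g_0$ as we wish if $N$ is large and then $\kappa$ and $\eps$ are small.
\end{proof}

\section{The construction of a positively curved end}\label{sec6}

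Fix a smooth concave function $\omega$ with $\omega(x)=x$ for $x\le12$, which
is constant for $x\ge13$. Put
\[
b:=\kappa r_*,\qquad h:=\kappa\bigl(r_*+\omega(x)/A\bigr).
\]
Then $h=\kappa r$ for $r\le r_5$. Thus $F:=\sqrt{g_t}+h\,dr$, with $g_t$ as in
\eqref{eq5-3}, extends $F_t$ to the half-cylinder $\{x>-1\}$.

The constants are chosen in the order $A$, $v$, $\kappa$, $\eps$. In this
section we need $b$, $A\delta$ and
\[
\varpi:=A^{-1}+\delta/b
\]
to be smaller than certain absolute constants. This is compatible with
Proposition \ref{prop5.1}. The constants denoted by $C$ or implied by
$O(\cdot)$ are absolute.

\begin{lemma}\label{lem6.1}
The flag curvature of $F$ is positive if $x\le12$, and also if the flagpole
satisfies $\dot r\geq0$.
\end{lemma}

\begin{proof}
The first case follows from Proposition \ref{prop5.1} and Lemma
\ref{lem2.2}(2). Let $x\ge12$. The curvature operator of the warped product
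\eqref{eq5-3} has the eigenvalues
\[
-\frac{\partial_r^2\log(1-V)}{2(1-V)}\geq2A^2V,\qquad
\frac{1-A^2V^2(1-V)^{-2}}{1-V}\geq\frac12 .
\]
So $K_{g_t}\ge2A^2V$. By \eqref{eq5-4}, we have $|\ddot r|\le CAV$ and
$|\dddot r|\le CA^2V$. Since $h$ is concave, a primitive $u$ of $h$ satisfies
\[
\dddot u=h_{rr}\dot r^3+3h_r\dot r\ddot r+h\dddot r\le CbA^2V
\qquad\text{if }\dot r\ge0 .
\]
As $b$ is small, Lemma \ref{lem2.2}(1) completes the proof.
\end{proof}

Our new metric will use the outward directions of $F$ at all positions $x$, but
its inward directions only at positions $x\le12$. The two parts will be joined
through directions which are almost tangent to $Y$. We do this by changing the
fibration of the reduced phase space.

A unit covector of $F$ which is not a multiple of $dr$ has the form
$(h+q)\,dr+\ell n$. Here $n$ is a unit covector of $Y$,
$\ell=\sqrt{1-V-q^2}$, and $(x,q)$ lies in
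\[
\Sigma:=\{(x,q)\mid x>-1,\ q^2+V<1\}.
\]
We introduce coordinates $(\tau,z)$ on $\Sigma$ by
\[
\eta:=\sqrt{q^2+V}=\delta e^{-z},\qquad q=\eta\tanh\tau .
\]
Then $x=z+\log\cosh\tau$ and $\ell=\sqrt{1-\eta^2}$. We write $T:=\tanh\tau$
and $U:=1-T^2$. For the rest of this section a prime denotes $\partial_\tau$.

Let $\mu(z)$ be a smooth non-decreasing function which equals $0$ for $z\le0$
and $1/10$ for $z\ge1$. Put $m:=b\mu/(h+q)$ for $z\ge0$, and $m:=0$ for
$z\le0$. For $z\geq0$ we have
\begin{equation}\label{eq6-1}
m=\mu(1+\vartheta),\qquad|\vartheta|\le C\varpi,\qquad
|\partial_\tau^j\vartheta|\le C\varpi U\quad(j=1,2,3).
\end{equation}
Indeed, $(h+q)/b=1+\omega(x)/(Ar_*)+\eta T/b$, and the derivatives of
$\omega(x)$ vanish unless $\log\cosh\tau\le13$. Consider the foliation of
$\Sigma$ defined by the nowhere vanishing 1-form
\[
\beta:=dx+m\tau\,dz=T\,d\tau+(1+m\tau)\,dz .
\]
Let $\Sigma_\zeta$ be the leaf through $(\tau,z)=(0,\zeta)$, where $\zeta>-1$.
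For $\zeta\le0$ it is the segment $\{x=\zeta\}$, and we put
$x_\pm(\zeta):=\zeta$.

\begin{lemma}\label{lem6.2}
For $\zeta>0$, the leaf $\Sigma_\zeta$ consists of a compact arc in
$\{z\geq0\}$, which meets $\{\tau=0\}$ once, and two segments
$\{x=x_\pm(\zeta),\ \pm q>0,\ z\le0\}$. We have $x_+(\zeta)\geq\zeta$ and
$x_-(\zeta)\le12$. The arc lies in
\begin{equation}\label{eq6-2}
\{\tau\geq-12,\quad1+\mu\tau\geq-\mu/2\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $z$ decreases along both branches starting from $(0,\zeta)$, and
\[
\frac{d|\tau|}{d(-z)}=\frac{1+m\tau}{|T|}.
\]
The right hand side is positive near $\tau=0$ and grows at most linearly at
infinity. So both branches reach $z=0$ without returning to $\tau=0$. From
there on $\beta=dx$. On the branch $\tau>0$ the function $x$ does not decrease,
hence $x_+(\zeta)\ge\zeta$.

Consider the branch $\tau<0$. If $\mu\ge1/12$ and $\mu(|\tau|-\frac12)=1$, then
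$1+m\tau<0$ by \eqref{eq6-1}. In particular $|\tau|\le21/2$ as long as
$z\geq1$. On $0\le z\le1$ the derivative above is at most $1/|T|$, so
$|\tau|\le12$ on the whole arc. Hence $x_-(\zeta)\le\log\cosh12<12$. Now the
equality $\mu(|\tau|-\frac12)=1$ would imply $\mu\ge1/12$. At such a point
$|\tau|$ strictly decreases along the branch and $\mu$ does not increase. Thus
$\mu(|\tau|-\frac12)\le1$ throughout, which proves \eqref{eq6-2}.
\end{proof}

The Jacobi curves of the new metric will be governed by the functions
\begin{gather*}
\Theta:=\frac\tau{\ell^2}-\frac{1+m\tau}T,\qquad
D:=T^2\Theta'=\frac{T^2}{\ell^2}+U(1+m\tau)-T(m\tau)',\\
\cR:=-\frac{(TD^{-1/2})''}{TD^{-1/2}}
=2U+\frac{UD'}{TD}+\frac{D''}{2D}-\frac{3D'^2}{4D^2}.
\end{gather*}
Notice that $\cR$ is smooth at $\tau=0$, because
\begin{equation}\label{eq6-3}
D'=T\bigl[\,2U(\ell^{-2}-1-m\tau)-(m\tau)''\,\bigr].
\end{equation}

\begin{lemma}\label{lem6.3}
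There exists an absolute constant $c_3>0$ such that $D>0$ and $\cR\geq c_3U$ on
the part of \eqref{eq6-2} where $z\ge0$.
\end{lemma}

\begin{proof}
Let $D_0$ and $\cR_0$ be the functions obtained by replacing $\ell$ by $1$ and
$m$ by $\mu$. Then $D_0=1-\mu(T-\tau U)$. The function $T-\tau U$ is odd and
increasing, with values in $(-1,1)$. So $\frac9{10}\le D_0\le1$ for $\tau\ge0$,
and $1\le D_0\le\frac{11}{10}$ for $\tau\le0$. From $D_0'=-2\mu\tau UT$ we get
\begin{equation}\label{eq6-4}
\frac{D_0\cR_0}U=2(1+\mu\tau)-3\mu(T+\tau U)-\frac{3\mu^2\tau^2UT^2}{D_0}.
\end{equation}
We use $|\tau|U\le1$ and $\tau^2U\le1$. For $\tau\geq0$, the right hand side of
\eqref{eq6-4} is at least $1+2\mu\tau$. If $\tau<0$ and $\mu|\tau|\le1$, it is
at least $2(1+\mu\tau)+3\mu|T|>0$. If $\tau<0$ and $1\le\mu|\tau|\le1+\mu/2$,
then $|\tau|\geq10$, and it is at least $\mu(-1+3|T|-\frac3{20})>0$. The pairs
$(\tau,\mu)$ in \eqref{eq6-2} with $\tau\le0$ form a compact set. Therefore
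\[
\cR_0\geq2c_3(1+\mu|\tau|)U
\]
on \eqref{eq6-2}, for an absolute constant $c_3>0$.

By \eqref{eq6-1}, we have $D-D_0=O(\varpi)$. The functions $D_0'/T$ and $D_0''$
are $O((1+\mu|\tau|)U)$. By \eqref{eq6-1} and \eqref{eq6-3}, they differ from
$D'/T$ and $D''$ by $O(\varpi(1+\mu|\tau|)U)$. Hence
$|\cR-\cR_0|\le C\varpi(1+\mu|\tau|)U$, and the lemma follows for small
$\varpi$.
\end{proof}

Let $\widetilde\Sigma$ be the union of the leaves $\Sigma_\zeta$. Each of them
meets the transversal $\{\tau=0\}$ once. Hence $\widetilde\Sigma$ is open and
connected, $\zeta$ is a submersion on it, and $d\zeta$ is a positive multiple
of $\beta$. In particular, the functions $x_\pm$ are smooth and have positive
derivatives. On $\widetilde\Sigma$ we define
\[
\tilde r:=r_*+\frac\zeta A,\qquad
\lambda:=\frac{h+q}A\,\beta=:\tilde p\,d\tilde r,\qquad
\tilde\ell:=\ell+b\int_0^z\frac{\mu\eta}\ell\,dz .
\]

\begin{proposition}\label{prop6.4}
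The closure of the set of covectors $\tilde p\,d\tilde r+\tilde\ell n$, where
$n$ runs over the unit covectors of $Y$, is the unit cosphere bundle of a
Finsler metric $\widetilde F$ on $\{\tilde r>r_*-1/A\}\times Y$. This metric
has positive flag curvature. It coincides with $F$ where $\tilde r=r\le r_*$.
\end{proposition}

\begin{proof}
We have $A\lambda=(h+q)\,dx+b\mu\tau\,dz$ and $dq\wedge dx=\eta\,d\tau\wedge dz$.
Put $\Omega:=A\eta/\ell$ and $X:=\Omega\,\partial_\tau$. Then
\begin{equation}\label{eq6-5}
d\tilde p\wedge d\tilde r=d\lambda=\frac{\eta+b\mu}A\,d\tau\wedge dz,\qquad
\iota_Xd\lambda=d\tilde\ell .
\end{equation}
Since $\partial_z\log\Omega=-\ell^{-2}$, a vector transported by the flow of
$X$ has $\delta z=a_1$ and $\delta\tau=a_0-a_1\tau/\ell^2$, where $a_0$ and
$a_1$ are constants. The value of $\beta$ on this vector is
\begin{equation}\label{eq6-6}
a_0T-a_1T\Theta .
\end{equation}
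The Wronskian of $T$ and $T\Theta$ is $D$. It is positive on
$\widetilde\Sigma$, by Lemma \ref{lem6.3} if $z\ge0$, and because $m=0$ if
$z\le0$.

\smallskip
\emph{Convexity.} By \eqref{eq6-5}, $\tilde p$ is a coordinate on each leaf,
and along the leaf $d\tilde\ell/d\tilde p=-X\tilde r$. The number
$\partial_{\tilde p}(X\tilde r)$ is the initial derivative of $d\tilde r$ on
the vector $\partial_{\tilde p}$ transported by the flow. It does not vanish,
because the zeros of a non-trivial function \eqref{eq6-6} are simple. Hence
$d^2\tilde\ell/d\tilde p^2\neq0$ on $\widetilde\Sigma$. This derivative is
negative for $\zeta\le0$, and so it is negative everywhere.

On the two segments of a leaf we have $\tilde\ell=\ell$ and
$\tilde p=(h+q)\,dx_\pm/d\zeta$. There our set is the pull-back of a part of
the unit cosphere bundle of $F$ by the local diffeomorphism $x=x_\pm(\zeta)$.
It therefore closes up smoothly, and strongly convexly, at the two poles
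\[
\tilde p_\pm=\bigl(h\pm\sqrt{1-V}\bigr)\big|_{x=x_\pm(\zeta)}\,
\frac{dx_\pm}{d\zeta}.
\]
Thus in each cotangent space we obtain a strongly convex hypersurface of
revolution. It encloses the origin, since $\tilde p_-<0<\tilde p_+$. This
defines $\widetilde F$, and $\widetilde F=F$ for $\zeta\le0$.

\smallskip
\emph{Curvature.} The flag curvature is determined by the germ of the cosphere
bundle at the flagpole. At the covectors with $z<0$, and at the poles, this
germ is isometric to a germ for $F$ with $q\ge0$ or $x\le12$, by Lemma
\ref{lem6.2}. There the curvature is positive by Lemma \ref{lem6.1}.

Let $z\ge0$. Let $\alpha_Y$ and $X_Y$ be the canonical contact form and the
geodesic vector field on the unit cosphere bundle of $Y$. The tautological form
pulls back to $\lambda+\tilde\ell\alpha_Y$. By \eqref{eq6-5}, the kernel of its
differential is spanned by $X+X_Y$. So the geodesic flow is the product of the
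flows of $X$ and $X_Y$, up to the change of parameter
\[
ds=\rho\,d\theta,\qquad\rho=\tilde\ell+\frac\eta\ell(h+q)T ,
\]
where $\theta$ is the time of the product flow. The vertical distribution is
the sum of $\ker\beta$ and the vertical distribution of $Y$. Hence the Jacobi
curve is the direct sum of the curve defined by \eqref{eq6-6} and a Jacobi
curve of $Y$.

After multiplication by $D^{-1/2}$, the functions \eqref{eq6-6} solve
$y''+\cR y=0$. Moreover $d\tau/d\theta=\Omega$ is constant along each orbit. By
Lemma \ref{lem2.1}, the eigenvalues of $R$ are
\[
\rho^{-2}\Omega^2\bigl(\cR+\mathcal W(\rho)\bigr)\qquad\text{and}\qquad
\rho^{-2}\bigl(1+\Omega^2\mathcal W(\rho)\bigr),
\]
where $\mathcal W$ is computed with respect to $\tau$. Now $\rho=1+O(\delta)$,
and both $\rho'$ and $\rho''$ are $O(\delta U)$. Thus
$\mathcal W(\rho)=O(\delta U)$. Also $\Omega=O(A\delta)$. By Lemmas
\ref{lem6.2} and \ref{lem6.3}, both eigenvalues are positive.
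\end{proof}

\section{The proof of Theorem A}\label{sec7}

We identify $\tilde r$ with the coordinate $r$ of $M_k$, and we denote the
co-metric of $\widetilde F$ by $\widetilde H$. It is invariant under the
isometries of $Y$. On its unit cosphere bundle we have $|L|\le\tilde\ell<2$,
while $\nu\le1/4$. By Lemma \ref{lem2.2}(2) and Proposition \ref{prop6.4},
$\widetilde H+\nu L$ is a co-metric of positive flag curvature. Define
\[
H:=\begin{cases}
(H_{\eps^2}+\nu L)\circ\Phi_\eps&\text{on }\{r\le r_*\},\\
\widetilde H+\nu L&\text{on }\{r>r_*-1/A\}.
\end{cases}
\]
The two expressions agree on the overlap, since there $r>r_4$ and
$\widetilde F=F_{\eps^2}$. By Proposition \ref{prop5.1}, $H$ is a smooth
co-metric of positive flag curvature on the whole of $M_k$.

It remains to prove forward completeness. On $\{r\ge r_*\}$ put
\[
\mathfrak b(r):=\int_{r_*}^r\tilde p_+\,d\tilde r
=\frac1A\int_0^{x_+(\zeta)}\bigl(h+\sqrt{1-V}\bigr)\,dx .
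\]
Since $x_+(\zeta)\geq\zeta$, we have $\mathfrak b(r)\to\infty$ as $r\to\infty$.
The momentum $L$ vanishes on $d\mathfrak b$, so $H(d\mathfrak b)=1$. Hence
every curve from $\{r\le r_*\}$ to a level $\{r=r_0\}$, $r_0>r_*$, has length
at least $\mathfrak b(r_0)$. It follows that closed forward bounded sets are
compact. By the Hopf--Rinow theorem (\cite{BCS}, Theorem 6.6.1), the metric is
forward complete. This proves Theorem A. \hfill$\Box$

\begin{remark}
A geodesic whose covector is a negative multiple of $dr$ comes from infinity to
$\{r=r_*\}$ in the time $\int_{r_*}^\infty|\tilde p_-|\,d\tilde r\le12/A$, by
Lemma \ref{lem6.2}. This is the failure of backward completeness mentioned in
the introduction.
\end{remark}

\end{document}
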